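\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hs}{H^{\rm sc}}
\newcommand{\wt}{\widetilde}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title{On the Grothendieck--Serre conjecture for families of principal bundles: the exact isotropy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field, let $R$ be a semi-local domain geometrically regular over $k$ with fraction field $K$, and let $G$ be a reductive $R$-group scheme. We give a necessary and sufficient condition on $G$ for the map
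$$H^1_\et(R\otimes_kA,G)\to H^1_\et(K\otimes_kA,G)$$
to have trivial kernel for every $k$-algebra $A$. If $\dim R\ge2$, the condition is that the simple factors of $G$ be generically isotropic. If $\dim R=1$, it is weaker: for instance, it holds for all reductive $k$-groups when $R$ is a discrete valuation ring with residue field $k$. For algebraically closed $k$ we also show, with no assumption on $G$, that a bundle over $R\otimes_kA$ is trivial once it is trivial in codimension one on $\Spec R$.
\end{abstract}

\section{Introduction}

Reductive group schemes are understood as in \cite{SGA3}, and rings are commutative but not necessarily Noetherian. Let $G$ be a reductive group scheme over a ring $B$. By \cite[Exp.~XXIV, 5.10]{SGA3} its adjoint group is a Weil restriction
$$G^{\rm ad}={\rm R}_{\wt B/B}(H),$$
where $\wt B$ is a finite \'etale $B$-algebra and $H$ is an adjoint $\wt B$-group scheme with simple geometric fibres. The pair $(\wt B,H)$ is compatible with base change and with isomorphisms. {\it We keep this notation throughout.} If $G$ is simple, then $\wt B=B$ and $H=G^{\rm ad}$.

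A point $z$ of a $\wt B$-scheme is called {\it isotropic} if $H_{k(z)}$ has a proper parabolic subgroup, and {\it anisotropic} otherwise. By means of the homomorphism $G_{\wt B}\to H$, a principal $G$-bundle $E$ over a $B$-scheme $S$ induces a principal $H$-bundle $E^H$ over $S\otimes_B\wt B$, and a section $\sigma$ of $E$ induces a section $\sigma^H$ of $E^H$.

{\it From now on $k$ is a field, $R$ is a Noetherian semi-local domain geometrically regular over $k$, and $K$ is its fraction field.} Thus for a finitely generated field extension $F/k$ the ring $\wt R\otimes_kF$ is a finite product of regular domains. Given a reductive $R$-group scheme $G$ and a $k$-algebra $A$, consider the map
\begin{equation}\label{map}
H^1_\et(R\otimes_kA,G)\to H^1_\et(K\otimes_kA,G).
\end{equation}
For $A=k$ the triviality of its kernel is the conjecture of Grothendieck and Serre for $R$. Panin, Stavrova and Vavilov \cite[Thm.~1.1]{PSV} proved that the kernel is trivial for all Noetherian $A$ when $k$ is infinite, $R$ is the semi-local ring of closed points on a smooth variety, and $G$ is simple, simply connected and isotropic over $R$. They did not expect this for anisotropic groups. Our main result determines all pairs $(R,G)$ for which the conclusion of their theorem holds.

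\begin{thm}\label{Main}
Let $G$ be a reductive $R$-group scheme. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The map \eqref{map} has trivial kernel for every $k$-algebra $A$.
\item[\rm(b)] It has trivial kernel for $A=F[t]$, for every finitely generated field extension $F/k$.
\item[\rm(c)] For every such $F$ and every isotropic prime $\fq\subset\wt R\otimes_kF$ of height one with $\fq\cap R\ne0$, the minimal prime contained in $\fq$ is isotropic.
\end{itemize}
If $\dim R\ge2$, they are also equivalent to each of the following.
\begin{itemize}
\item[\rm(d)] The generic points of $\Spec\wt R$ are isotropic.
\item[\rm(e)] The map \eqref{map} has trivial kernel for $A=k[t]$.
\end{itemize}
\end{thm}

So the only obstruction is that a simple factor may become isotropic along a divisor without being isotropic generically. In dimension one many anisotropic groups avoid it.

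\begin{cor}\label{DVR}
Let $R\supset k$ be a discrete valuation ring with residue field $k$, and let $G$ be any reductive $k$-group. Then \eqref{map} has trivial kernel for every $k$-algebra $A$.
\end{cor}

For a compact simple group over $k=\mathbb R$, for example, (a) holds over $\mathbb R[x]_{(x)}$, and fails over $\mathbb R[x]_{(x^2+1)}$ and over $\mathbb R[x,y]_{(x,y)}$.

The positive part of Theorem \ref{Main} comes from a statement about a single bundle, in which $G$ is arbitrary. We say that a rational section {\it has no poles} on a scheme if it extends to the whole scheme.

\begin{thm}\label{Poles}
Let $G$ be a reductive $R$-group scheme, $A$ a finitely generated $k$-algebra, $E$ a principal $G$-bundle over $R\otimes_kA$, and $\sigma$ a section of $E$ over $K\otimes_kA$. Assume that, for every $a\in\Spec A$, the section $\sigma^H$ has no poles on those components of $\Spec(\wt R\otimes_kk(a))$ whose generic point is anisotropic. Then $E$ is trivial.
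\end{thm}

\begin{cor}\label{FixedA}
Let $G$ be a reductive $R$-group scheme and $A$ any $k$-algebra. If all points of $\Spec(\wt K\otimes_kA)$ are isotropic, then \eqref{map} has trivial kernel.
\end{cor}

Over an algebraically closed field we can remove isotropy from the statement altogether, and also decide the question for each $A$ separately.

\begin{thm}\label{Closed}
Let $k$ be algebraically closed, $G$ any reductive $R$-group scheme, and $A$ any $k$-algebra.
\begin{itemize}
\item[\rm(i)] A principal $G$-bundle over $R\otimes_kA$ which is trivial over $R_\fp\otimes_kA$ for all primes $\fp\subset R$ of height at most one is trivial.
\item[\rm(ii)] The kernel of \eqref{map} is trivial if and only if $A$ is integral over $k$ or condition {\rm(c)} holds for $F=k$.
\end{itemize}
\end{thm}

We do not know whether (i) holds over every field.

Theorem \ref{Poles} is obtained by combining the next two statements, which refine Theorems 1.2 and 1.3 of \cite{PSV}. Let $\cE$ be a principal $G$-bundle over $\Pro^1_B$. We call $z\in\Spec\wt B$ a {\it jumping point} of $\cE$ if $\cE^H$ is non-trivial over $\Pro^1_{k(z)}$. A point counts as a generization of itself.

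\begin{thm}\label{Geom}
Under the hypotheses of Theorem \ref{Poles} there is a principal $G$-bundle $\cE$ over $\Pro^1_{R\otimes_kA}$ such that
\begin{itemize}
\item[\rm(i)] $\cE$ is trivial on a Zariski neighbourhood of the section $\infty$;
\item[\rm(ii)] all generizations of the jumping points of $\cE$ are isotropic;
\item[\rm(iii)] the restriction of $\cE$ to the section $0$ is $E$.
\end{itemize}
\end{thm}

\begin{thm}\label{Line}
Let $G$ be a reductive group scheme over a ring $B$. A principal $G$-bundle over $\Pro^1_B$ with the properties {\rm(i)} and {\rm(ii)} is trivial over $\Aff^1_B$.
\end{thm}

Here is the earlier work closest to these results.

\smallskip
$\bullet$ For $A=k$ the kernel of \eqref{map} is trivial for all $G$, by Fedorov and Panin \cite{FP} and Panin \cite{Pa2}. For unramified rings of mixed characteristic, which we do not consider, see \v Cesnavi\v cius and Fedorov \cite{CF} and Liu \cite{Li}.

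$\bullet$ Panin \cite[Thm.~1.3]{Pa1} extended \cite[Thm.~1.1]{PSV} to finite fields. Fedorov \cite[Thm.~1]{F2} proved (a) for reductive group schemes whose simple factors are isotropic Zariski locally on $\Spec R$; see also \cite[Thm.~6.1]{C2}. Whether generic isotropy implies local isotropy is the subject of a conjecture of Colliot-Th\'el\`ene and Panin (see \cite[\S1]{Li}), which we do not use.

$\bullet$ Fedorov \cite[\S2.3]{F1} gave anisotropic counterexamples to (a). Section \ref{Examples} develops the idea behind them.

$\bullet$ Theorem \ref{Line} for locally isotropic group schemes is contained in \cite{PSV}, \cite{F2}, \cite{PS} and \cite{CF}. Our proof uses modifications at infinity as in \cite{PSV}, modifications along a splitting divisor as in \cite{FP}, the pull-back along a cover of $\Pro^1$ from \cite{F2}, and the dilation argument of Quillen \cite{Q}. What we add is Proposition \ref{Lift}, which replaces a parabolic subgroup over a local ring by parabolic subgroups over its residue fields.

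\section{Main construction}\label{Construction}

In this section we prove Theorem \ref{Geom}. The bundle $\cE$ is built as in \cite{PSV} and \cite{Pa1}; our task is to locate its jumping points.

The proper parabolic subgroups of $H$ are parametrized by a smooth projective scheme \cite[Exp.~XXVI, 3.5]{SGA3}. The valuative criterion, applied successively along a regular system of parameters, therefore gives the following.

\begin{lem}\label{Special}
If the generic point of a regular integral scheme is isotropic, then so are all its points.
\end{lem}

The next lemma is proved in the Appendix.

\begin{lem}\label{Compact}
Let $B=\varinjlim B_\alpha$ be a filtered colimit of Noetherian rings. Let $N_\alpha\subset\Spec B_\alpha$ be subsets which the transition maps send into one another. Assume that the complement of $N_\alpha$ contains, together with any point, a dense open subset of the closure of that point. If no point of $\Spec B$ maps into every $N_\alpha$, then some $N_\alpha$ is empty.
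\end{lem}

The lemma applies to the sets of anisotropic points. Indeed, a parabolic subgroup over $k(z)$ spreads out over a dense open subset of the closure of $z$. Moreover, a residue field of $B$ is the colimit of residue fields of the $B_\alpha$, so an isotropic point of $\Spec B$ has isotropic image in some $\Spec B_\alpha$.

The geometric input is the following theorem of Panin.

\begin{thm}[{\cite[Thm.~1.2]{Pa1}}]\label{Panin}
Let $X$ be a smooth irreducible affine $k$-variety, $U$ its semi-localization at finitely many closed points, $f\in k[X]$ a non-zero function vanishing at these points, and $G$ a reductive $X$-group scheme. There exist a monic polynomial $h\in k[U][t]$, an irreducible affine $U$-smooth scheme $q:Y\to U$ with a section $\delta$, a $U$-morphism $\theta:Y\to\Aff^1_U$ and a $k$-morphism $p:Y\to X$ such that
\begin{itemize}
\item[\rm(1)] $\theta$ and the open set $\{h\ne0\}\subset\Aff^1_U$ form an elementary Nisnevich square, and $p(Y_h)\subset X_f$;
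\item[\rm(2)] $\theta\delta$ is the zero section and $p\delta$ is the canonical map $U\to X$;
\item[\rm(3)] there is an isomorphism $\Phi:q^*G_U\to p^*G$ with $\delta^*\Phi={\rm id}$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{Geom}]
Put $W=\Spec A$. For a point $z$ of a $W$-scheme, let $Q(z)$ be the connected component of $z$ in its fibre over $W$. Choose $0\ne f\in R$ such that $\sigma$ is defined over $R_f\otimes_kA$.

By Popescu's theorem \cite{Po}, $R$ is a filtered colimit of smooth $k$-algebras $R_\alpha$, which may be taken to be domains. We may assume that $G$, $E$, $f$ and $\sigma$ are defined compatibly over all $R_\alpha$. Let $N_\alpha$ be the set of anisotropic points $z\in\Spec(\wt R_\alpha\otimes_kA)$ such that $\sigma^H$ has a pole on $Q(z)$.

These sets satisfy the hypotheses of Lemma \ref{Compact}. They map into one another, because isotropy and absence of poles are preserved by pull-back. Suppose that $z$ lies over $a\in W$ and $\sigma^H$ has no poles on $Q(z)$. Then the idempotent defining $Q(z)$ and the extension of $\sigma^H$ spread out over a dense open subset of the closure of $a$, which gives the condition on the complement. Finally, let $z\in\Spec(\wt R\otimes_kA)$. By Lemma \ref{Special} and the hypothesis, either $z$ is isotropic or $\sigma^H$ has no poles on $Q(z)$. The parabolic subgroup in the first case, and the idempotent and the extension in the second, descend to some index $\alpha$.

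Hence $N_\alpha=\varnothing$ for some $\alpha$. Put $X=\Spec R_\alpha$. If $\dim X=0$, then $f$ is a unit, $E$ is trivial, and we take $\cE$ trivial. Otherwise choose closed points of $X$ specializing the images of the closed points of $\Spec R$, and let $U$ be the semi-localization at them. Then $\Spec R\to X$ factors through $U$. The properties (i)--(iii) are preserved by base change, so it suffices to construct $\cE$ over $\Pro^1_{U\times W}$.

Replace $f$ by a non-zero multiple vanishing at the chosen points and apply Theorem \ref{Panin}. We use the same letters for the morphisms multiplied by $W$. Regard $p^*E$ as a $G_U$-bundle by means of $\Phi$. Along the section $p^*\sigma$, glue it to the trivial bundle over $\Pro^1_{U\times W}-\{h=0\}$. This gives a bundle $\cE$ with a section $\varsigma$ outside $\{h=0\}$, such that
$$\theta^*(\cE,\varsigma)\cong p^*(E,\sigma).$$
It satisfies (i) and (iii).

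Let $\wt X\to X$ and $\wt U\to U$ be the finite \'etale covers attached to $G$, and let $\pi_0$ be the finite \'etale $k$-scheme of connected components of $\wt X$. The schemes $Q(z)$ are the fibres of the smooth morphism $\wt X\times W\to\pi_0\times W$. Since $N_\alpha=\varnothing$, property (ii) follows from the two claims below.
\end{proof}

\begin{clm}
Let $z\in\wt U\times W$. If $\sigma^H$ has no poles on $Q(z)\subset\wt X\times W$, then $z$ is not a jumping point of $\cE$.
\end{clm}

\begin{proof}
The isomorphism $\Phi$ identifies $\wt Y=Y\times_U\wt U$ with $Y\times_X\wt X$, and so gives a morphism $\wt p:\wt Y\to\wt X$ compatible with the groups $H$. There are two maps $\wt Y\to\pi_0$, one through $\wt p$ and one through $\wt U$. They agree on an open and closed subscheme. This subscheme contains the preimage of $\delta(U)$, since $\delta^*\Phi={\rm id}$. Every component of $\wt Y$ maps onto $Y$ and thus meets that preimage. So the two maps coincide.

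It follows that $\wt p$ sends the fibre $Y_z$ of $\wt Y\times W$ over $z$ into $Q(z)$. Therefore the pull-back of $\varsigma^H$ extends over $Y_z$. The map $Y_z\to\Aff^1_{k(z)}$ and the open set $\{h\neq0\}$ form an elementary Nisnevich square, so $\varsigma^H$ extends to a section over $\Pro^1_{k(z)}$.
\end{proof}

\begin{clm}
Let $z'$ be a generization of $z$ in $\wt X\times W$. If $\sigma^H$ has no poles on $Q(z')$, then it has no poles on $Q(z)$.
\end{clm}

\begin{proof}
We may assume that $z'$ and $z$ have different images in $\pi_0\times W$. Choose a discrete valuation ring $V$ and a map $\Spec V\to\pi_0\times W$ taking the generic and the closed point to these images. The base change $\mathcal Q\to\Spec V$ of $\wt X\times W$ is a regular scheme. On it $\sigma^H$ is defined over the generic fibre and over $\{f\ne0\}$. Since $f$ is a non-zero divisor on the closed fibre, the remaining set has codimension at least two. As $E^H$ is affine, $\sigma^H$ extends to $\mathcal Q$. So it has no poles on the closed fibre. That fibre is obtained from $Q(z)$ by a field extension, and the claim follows.
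\end{proof}

\section{Groups of points of simple group schemes}

We write $\Hs$ for the simply connected cover of $H$, and
$$\rho:G^{\rm sc}={\rm R}_{\wt B/B}(\Hs)\to G$$
for the canonical homomorphism. Two known facts will be used.

\begin{itemize}
\item[(G1)] Let $U^\pm$ be the unipotent radicals of two opposite proper parabolic subgroups of $\Hs$ over a field $l$. Then
$$\Hs\big(l((w))\big)=\big\langle U^+\big(l((w))\big),U^-\big(l((w))\big)\big\rangle\cdot\Hs\big(l[[w]]\big)$$
\cite[Lemme 4.5(1), Fait 4.3(2)]{Gi2}, \cite[Prop.~6.2]{BT}.
\item[(G2)] Let $O$ be a complete discrete valuation ring with fraction field $L$, and let $H$ be a semi-simple $O$-group scheme with anisotropic closed fibre. Then $P(L)=P(O)$ for every principal $H$-bundle $P$ over $O$. Indeed, if $P(L)\ne\varnothing$, then $P$ is trivial \cite{Gu}. The group $H(L)$ is bounded by the theorem of Bruhat, Tits and Rousseau \cite{Pr}, so it equals its maximal bounded subgroup $H(O)$.
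\end{itemize}

\begin{lem}\label{Const}
Let $H$ be an anisotropic semi-simple group over a field $L$. Then $H(L[t])=H(L)$. If $L$ contains an algebraically closed field $k$, then $H(L\otimes_kA)=H(L)$ for every reduced finitely generated $k$-algebra $A$ with connected spectrum.
\end{lem}

\begin{proof}
Remove finitely many $L$-rational points from a smooth projective geometrically connected $L$-curve. By (G2), a morphism from what remains to $H$ extends to the projective curve, so it is constant. This gives the first assertion. Any two $k$-points of $\Spec A$ are joined by a chain of images of smooth connected $k$-curves. Hence an element of $H(L\otimes_kA)$ has the same value at all $k$-points. These points are dense in the reduced scheme $\Spec(L\otimes_kA)$.
\end{proof}

The following form of Quillen's dilation lemma is proved in the Appendix.

\begin{lem}\label{Dilate}
Let $G$ be a finitely presented affine group scheme over a ring $B$, let $S\subset B$ be a multiplicative set, and let $v=(v_1,\dots,v_n)$ be variables. If $u\in G(S^{-1}B[v])$ and $u(0)=1$, then for some $s\in S$ the element $u(sv)$ is the image of an element $u'\in G(B[v])$ with $u'(0)=1$.
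\end{lem}

\begin{defn}
A point $z\in\Spec\wt B$ is \emph{liftable} if there are two morphisms $u^\pm:\Aff^n\to\Hs$ over the local ring $\wt B_z$, with $u^\pm(0)=1$, whose closed fibres are isomorphisms of varieties onto the unipotent radicals of two opposite proper parabolic subgroups of $\Hs_{k(z)}$.
\end{defn}

The parabolic subgroups themselves need not lift. Under any base change, a point lying over a liftable point is liftable.

\begin{lem}\label{Loops}
Let $B$ be local. For each closed point $z\in\Spec\wt B$ let $x_z\in\Hs\big(k(z)((w))\big)$, with $x_z=1$ unless $z$ is liftable. Then there is $e\in\Hs\big(\wt B((w))\big)$ such that $x_z\in e(z)\,\Hs\big(k(z)[[w]]\big)$ for all $z$.
\end{lem}

\begin{proof}
By (G1) it suffices to lift an element $x\in U^\pm\big(k(z)((w))\big)$, for a liftable $z$, to an element which equals $1$ at the other closed points. By Lemma \ref{Dilate} we may assume that $u^\pm$ is defined over $\wt B$. Write $x=u^\pm(\bar v)$. By the Chinese remainder theorem $\bar v$ lifts to a vector $v\in\wt B((w))^n$ vanishing at the other closed points. Then $u^\pm(v)$ is the required lift.
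\end{proof}

\section{Principal bundles on the projective line}

In this section we prove Theorem \ref{Line}. We rely on four known facts about a reductive group scheme $G$ over a ring $B$.

\begin{itemize}
\item[(P1)] Let $f\in B$ be a non-zero divisor and $\widehat B$ the $f$-adic completion. Principal $G$-bundles over $B$ are equivalent to pairs of bundles over $B_f$ and $\widehat B$ with an isomorphism over $\widehat B_f$ \cite[Lemma 2.2.11(b)]{BC}. In particular, sections glue.
\item[(P2)] If $B$ is local, a bundle over $\Pro^1_B$ which is trivial on the closed fibre is pulled back from $B$ \cite[Prop.~3.1]{CF}.
\item[(P3)] A bundle over $\Aff^1_B$ which is trivial over $\Aff^1_{B_\fm}$ for all maximal ideals $\fm$ is pulled back from $B$ \cite[Cor.~5.1.5]{C1}.
\item[(P4)] If $B$ is a field, a generically trivial bundle over $\Pro^1_B$ is isomorphic to $\lambda_*\mathcal O(1)$ for a cocharacter $\lambda$ of $G$ \cite[Thm.~3.8]{Gi1}, \cite[Lemma 6.2]{C2}.
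\end{itemize}

\begin{prop}\label{Horrocks}
Let $\cE$ be a principal $G$-bundle over $\Pro^1_B$ which is trivial on a neighbourhood of $\infty$. If all its jumping points are liftable, then $\cE$ is trivial over $\Aff^1_B$.
\end{prop}

\begin{proof}
The hypotheses are preserved by base change. So it suffices to prove that $\cE$ is trivial along $t=b$ for every $b\in B$: we then apply this to the ring $B[s]$ and $b=s$.

Choose $d\ge2$ which annihilates the finite group $X_*(T)/(X_*(\rad G)\oplus X_*(T^{\rm sc}))$ for the maximal tori $T$ of all geometric fibres of $G$. The function $\varphi(t)=b+t^d/(t-1)$ defines an endomorphism of $\Pro^1_B$ of degree $d$, with $\varphi(0)=b$ and $\varphi(1)=\varphi(\infty)=\infty$. Put $\cE'=\varphi^*\cE$. This bundle is trivial along $t=1$ and has a section $\sigma$ near $\infty$. We must show that it is trivial along $t=0$. By (P3) it is enough to show that {\it if $B$ is local, then $\cE'$ is trivial over $\Aff^1_B$.}

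Let $B$ be local with residue field $\kappa$. By (P4), $\cE_\kappa\cong\lambda_*\mathcal O(1)$, and so $\cE'_\kappa\cong(d\lambda)_*\mathcal O(1)$. Working in a maximal $\kappa$-torus containing the image of $\lambda$, we can write uniquely $d\lambda=\mu\cdot(\rho\circ\nu)$, where $\mu$ is a cocharacter of $\rad G_\kappa$ and $\nu$ is a cocharacter of $G^{\rm sc}_\kappa$. The latter is a family of cocharacters $\nu_z$ of the groups $\Hs_{k(z)}$, indexed by the closed points $z$ of $\Spec\wt B$. If $z$ is not a jumping point, then the adjoint vector bundle of $\cE^H$ over $\Pro^1_{k(z)}$ is trivial. In that case $\lambda$ acts trivially on the Lie algebra of $H_{k(z)}$, and $\nu_z=1$.

The cocharacter $\mu$ extends over $B$. Indeed, the degree of the $G/G^{\rm der}$-bundle induced by $\cE'$ is a global section of the \'etale sheaf $X_*(G/G^{\rm der})$. At the closed point it is the image of $\mu$. The quotient of this sheaf by its subsheaf $X_*(\rad G)$ is finite and locally constant, so the degree lies in $X_*(\rad G)$ everywhere.

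Put $w=t^{-1}$. The bundle $\cE'_\kappa$ has a section $\tau$ over $\Aff^1_\kappa$ and a section $\sigma a$ over $\kappa[[w]]$, with $a\in G(\kappa[[w]])$, such that $\tau=\sigma a\cdot(d\lambda)(w)$. Conjugation by $a$ acts on $G^{\rm sc}$ factor by factor. Hence
$$\tau=\sigma\,\mu(w)\,\rho(x)\,a,\qquad x=(x_z)\in\prod\nolimits_z\Hs\big(k(z)((w))\big),$$
where $x_z=1$ unless $z$ is a jumping point. Take $e$ as in Lemma \ref{Loops} and put $g=\mu(w)\rho(e)\in G\big(B((w))\big)$.

By (P1) there is a bundle $\cE''$ over $\Pro^1_B$ which equals $\cE'$ over $\Aff^1_B$ and in which $\sigma g$ extends to a section over $B[[w]]$. On the closed fibre we have $\tau\in\sigma g\cdot G(\kappa[[w]])$, so $\tau$ extends to a section of $\cE''_\kappa$ over $\Pro^1_\kappa$. By (P2) the bundle $\cE''$ is pulled back from $B$. It is trivial along $\infty$, hence trivial. So $\cE'$ is trivial over $\Aff^1_B$.
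\end{proof}

\begin{prop}\label{Lift}
If all generizations of a point $z\in\Spec\wt B$ are isotropic, then $z$ is liftable.
\end{prop}

\begin{proof}
Replace $B$ by $\wt B_z$ and $G$ by $\Hs$. Thus $G$ is simple and simply connected, and all points of $\Spec B$ are isotropic. By Lemma \ref{Compact} the same holds over a finitely generated subring of $B$. Localizing it, we may assume that $B$ is Noetherian and local, with maximal ideal $\fm$ and residue field $l$. By induction on $\dim B$, all non-closed points of $\Spec B$ are liftable.

Let $\bar u:\Aff^n_l\to G_l$ be an isomorphism onto the unipotent radical of a parabolic subgroup, with $\bar u(0)=1$ \cite[Exp.~XXVI, 2.5]{SGA3}. Put $C=B[v_1,\dots,v_n]$ and $I=\fm C$, so that $\bar u\in G(C/I)$. It suffices to lift $\bar u$ to some $u\in G(C)$, since we can then replace $u$ by $u(0)^{-1}u$.

By Lemma \ref{Divisor} of the Appendix there is a monic non-constant $p\in B[t]$ such that $p(0)$ and $p(1)$ are units and $B'=B[t]/(p)$ is an \'etale $B$-algebra splitting $G$. Let $l'$ be a residue field of $B'/\fm B'$. The image of $\bar u$ is conjugate under $G(l')$ into the standard maximal unipotent subgroup, and $G(l')$ is generated by root elements. So $\bar u$ is a product of root elements with entries in $l'[v]$. Lifting the entries by the Chinese remainder theorem, we get $u'\in G(B'[v])$ which reduces to $\bar u$ modulo $\fm$.

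The function $\psi=p(1)\,t/p(t)$ is regular on $\Pro^1_B-\{p=0\}$, and $\psi(0)=0$, $\psi(1)=1$. Let $\widehat C$ be the $p$-adic completion of $C[t]$. Since $B'$ is \'etale over $B$, the map $B'\to C[t]/(p)$ lifts to $\widehat C$. So we have an element
$$\gamma=u'(\psi v)\in G(\widehat C[1/p]).$$
By (P1) there is a bundle $\cE$ over $\Pro^1_C$ with a section $\sigma$ outside $\{p=0\}$ such that $\sigma\gamma$ extends over $\widehat C$. Modulo $I$ the element $\gamma$ becomes $\bar u(\psi v)$, which is defined on all of $\Pro^1_{C/I}-\{p=0\}$. Therefore
$$\bar\tau=\sigma\cdot\bar u(\psi v)$$
is a section of $\cE$ over $\Pro^1_{C/I}$. In particular, the jumping points of $\cE$ lie over non-closed points of $\Spec B$, and are liftable. By Proposition \ref{Horrocks} there is a section $\tau$ of $\cE$ over $\Aff^1_C$. We normalize it by $\tau(0)=\sigma(0)$.

It remains to correct $\tau$ so that it lifts $\bar\tau$. Put $S=1+I$. All maximal ideals of $S^{-1}C$ contain $I$. So by (P2), Zariski locally on $\Spec S^{-1}C$ the bundle $\cE$ has a section over $\Pro^1$ with value $\sigma(0)$ at $0$. Such a section is unique, because $G$ is affine. The local sections thus glue to a section $\tau_0$ over $\Pro^1_{S^{-1}C}$, and by uniqueness $\tau_0$ reduces to $\bar\tau$.

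Write $\tau_0=\tau\beta$, where $\beta\in G(S^{-1}C[t])$ and $\beta(0)=1$. By Lemma \ref{Dilate} there are $s\in S$ and $\beta'\in G(C[t])$ with image $\beta(st)$. As $s\equiv1$ modulo $I$, we have $\beta'\equiv\beta$, and so $\tau\beta'$ reduces to $\bar\tau$. Define $u\in G(C)$ by
$$(\tau\beta')(1)=\sigma(1)\,u.$$
Since $\psi(1)=1$, the element $u$ reduces to $\bar u$.
\end{proof}

Theorem \ref{Line} follows from Propositions \ref{Horrocks} and \ref{Lift}.

\section{Non-trivial bundles in the kernel}\label{Examples}

We now show that every failure of (c) produces a non-trivial bundle. Over a discrete valuation ring the construction is in the spirit of \cite{F1}. To pass from there to a ring of any dimension we rescale the variable, as Roitman \cite{Ro} did for projective modules.

\begin{prop}\label{Bad}
Let $F/k$ be a finitely generated field extension, and let $\fq\subset\wt R\otimes_kF$ be an isotropic prime of height one with $\fq\cap R\neq0$. Let $L$ be the fraction field of the local ring at $\fq$. There are a principal $G$-bundle $E$ over $R\otimes_kF[s]$ and a section $\sigma$ over $K\otimes_kF[s]$ with the following property. For distinct $c,c'\in F$ there is no $g\in H(L)$ such that both $\sigma^H(c)g$ and $\sigma^H(c')g$ are regular at $\fq$.
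\end{prop}

\begin{proof}
Choose $0\ne\pi\in\fq\cap R$. Let $S$ be the factor of $R\otimes_kF$, a regular domain, over which $\fq$ lies. Over the other factors we take $E$ trivial. Let $\fp\subset S$ be the prime below $\fq$, let $O=S_\fp$, and let $\widehat O$ be its completion. The ring $\widehat O\otimes_R\wt R$ is a product of complete discrete valuation rings. One of them, $O'$, is the completed local ring at $\fq$.

By smoothness a proper parabolic subgroup of $\Hs_{k(\fq)}$ lifts to $O'$. Its unipotent radical contains a non-zero vector group \cite[Exp.~XXVI, 2.1]{SGA3}. So there is a homomorphism $\mathbb G_a\to\Hs$ over $O'$ whose composite with $\Hs\to H$ is a closed embedding. Take the trivial homomorphism on the other factors and compose with $\rho$. We obtain a homomorphism $u:\mathbb G_a\to G$ over $\widehat O$ which induces a closed embedding $u^H:\mathbb G_a\to H$ over $O'$.

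Consider the rings
$$\Lambda=S+tO[t]=\bigcup_{b\in S-\fp}S[t/b],\qquad\Lambda'=S+t\widehat O[t].$$
They have the same $\pi$-adic completion $\widehat\Lambda$. The element $u(t/\pi)$ equals $1$ at $t=0$, so it lies in $G(\Lambda'[1/\pi])$. By (P1) there is a bundle $E$ over $\Lambda$ with sections $\sigma$ over $\Lambda[1/\pi]$ and $e$ over $\widehat\Lambda$ such that $\sigma=e\cdot u(t/\pi)$. The pair $(E,\sigma)$ descends to $S[s]$, where $s=t/b$ for some $b\notin\fp$.

For $c\in F$ the evaluation $s=c$ extends to a map $\widehat\Lambda\to\widehat O$ with $t\mapsto bc$. Hence $\sigma(c)=e_c\cdot u(bc/\pi)$ for a section $e_c$ over $\widehat O$. If $g$ were as in the statement, both $u^H(bc/\pi)g$ and $u^H(bc'/\pi)g$ would lie in $H(O')$. Then so would $u^H\big(b(c-c')/\pi\big)$. This is impossible, since $u^H$ is a closed embedding and $b(c-c')/\pi\notin O'$.
\end{proof}

\begin{lem}\label{Exists}
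If $\dim R\ge2$, then every component of $\Spec\wt R$ contains an isotropic point of codimension one.
\end{lem}

\begin{proof}
Let $(O,\fm)$ be a local ring of the component with $\dim O\ge2$. It is factorial. The group $H$ becomes isotropic over a finite separable extension of the fraction field of $O$. So there are a monic $P\in O[T]$ of degree $n\geq1$ and $0\ne b\in\fm$ such that $H$ has a proper parabolic subgroup over $O[1/b][T]/(P)$. As $\dim O\ge2$, there is $a\in\fm$ coprime to $b$. The element $b^nP(a/b)$ lies in $\fm$ and is congruent to $a^n$ modulo $b$. Hence it lies in a prime $\fq$ of height one with $b\notin\fq$. Then $a/b$ is a root of $P$ in $k(\fq)$, so $\fq$ is isotropic.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Poles} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{Poles}]
The bundle $\cE$ of Theorem \ref{Geom} is trivial over the affine line by Theorem \ref{Line}. Its restriction to $t=0$ is $E$.
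\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(e) are obvious.

(b)$\Rightarrow$(c). Suppose that (c) fails for $F$ and $\fq$, so that $H_L$ is anisotropic in the notation of Proposition \ref{Bad}. Take $E$ and $\sigma$ from that proposition. A global section of $E$ would have the form $\sigma g$ with $g\in G(K\otimes_kF[s])$. By Lemma \ref{Const} the image of $g$ in $H(L[s])$ lies in $H(L)$. This contradicts the proposition for $c=0$, $c'=1$. So $E$ is a non-trivial element of the kernel for $A=F[s]$.

(c)$\Rightarrow$(a). Let $E$ be a bundle over $R\otimes_kA$ with a section $\sigma$ over $R_f\otimes_kA$, where $0\ne f\in R$. We may assume $A$ finitely generated. Let $a\in\Spec A$, and let $Q$ be a component of $\Spec(\wt R\otimes_kk(a))$ with anisotropic generic point. By (c), the points of codimension one in $Q$ at which $f$ vanishes are anisotropic. By (G2), $\sigma^H$ is regular at these points. Since $Q$ is normal and $E^H$ is affine, $\sigma^H$ has no poles on $Q$. So $E$ is trivial by Theorem \ref{Poles}.

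(d)$\Rightarrow$(c) holds because the generic points of $\Spec(\wt R\otimes_kF)$ lie over those of $\Spec\wt R$. Finally, let $\dim R\geq 2$ and assume (e). The proof of (b)$\Rightarrow$(c) gives (c) for $F=k$, and then Lemma \ref{Exists} gives (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{DVR}]
For a finite extension $k'/k$ the ring $R\otimes_kk'$ is a discrete valuation ring with the same uniformizer, so $R$ is geometrically regular. The group $H$ is defined over a finite \'etale $k$-algebra $\wt k$. Write $\wt k\otimes_kF$ as a product of fields $F_j$. Then $\wt R\otimes_kF=\prod_j R\otimes_kF_j$, and over the $j$-th factor $H$ comes from $F_j$. The only prime of this factor lying over the maximal ideal of $R$ has residue field $F_j$. If it is isotropic, so are all points of the factor. Thus (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{FixedA}]
A bundle and its section over $K\otimes_kA$ descend to a finitely generated subalgebra $A_0\subset A$. By Lemma \ref{Compact}, after enlarging $A_0$ all points of $\Spec(\wt K\otimes_kA_0)$ are isotropic. The assumption of Theorem \ref{Poles} is then vacuous.
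\end{proof}

\section{The case of an algebraically closed field}

\begin{proof}[Proof of Theorem \ref{Closed}]
(i) The bundle $E$ has a section over some $R_f\otimes_kA$, and only finitely many primes of height one contain $f$. So the hypothesis descends to a finitely generated subalgebra. We may thus assume that $A$ is finitely generated and $\Spec A$ is connected. Choose a $k$-point $a_0$ of $\Spec A$. The bundle $E|_{a_0}$ over $R$ is generically trivial, hence trivial by \cite{FP}. Multiplying by an element of $G(K)$, we get a section $\sigma$ of $E$ over $K\otimes_kA$ such that $\sigma(a_0)$ is defined over $R$.

Let $R_1$ be a factor of $\wt R$ which is a domain, and assume that $H$ is anisotropic over its fraction field $K_1$. Let $\fp\subset R$ have height one, and let $\sigma_\fp$ be a section over $R_\fp\otimes_kA$. Write $\sigma=\sigma_\fp g$, with $g\in G(K\otimes_kA)$. Then $g(a_0)\in G(R_\fp)$. By Lemma \ref{Const} the image of $g$ in $H(K_1\otimes_kA_{\rm red})$ is constant, so it equals the image of $g(a_0)$. Therefore $\sigma^H$ extends over $(R_1)_\fp\otimes_kA_{\rm red}$.

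For $a\in\Spec A$, a prime of height one in the regular domain $R_1\otimes_kk(a)$ lies, by flatness, over a prime of $R$ of height at most one. So $\sigma^H$ has no poles on $\Spec(R_1\otimes_kk(a))$. Every component of $\Spec(\wt R\otimes_kk(a))$ with anisotropic generic point arises from such an $R_1$. Hence $E$ is trivial by Theorem \ref{Poles}.

(ii) If $A$ is integral over $k$, we may assume it finite over $k$. Then $A_{\rm red}$ is a product of copies of $k$. The kernel is trivial by \cite{FP}, since sections lift along nilpotent ideals.

Next assume (c) for $F=k$. Let $l\supset k$ be a field, and let $F$ be the function field of a $k$-variety $W$. The $k$-points of $W$ are dense in $W_l$. So an $l$-group which is isotropic over $l(W)$ is isotropic over $l$. A prime $\fq$ as in (c) is the generic point of the fibre over a prime of height one of $\wt R$, and that prime is therefore isotropic. Hence (c) holds for all $F$, and Theorem \ref{Main} applies.

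Conversely, suppose that (c) fails for $F=k$ and that $a\in A$ is not integral over $k$. Take $E$, $\sigma$ and $L$ from Proposition \ref{Bad}, and pull $E$ back along $s\mapsto a$. Suppose that the resulting bundle over $R\otimes_kA$ is trivial. Then it is trivial over $R\otimes_kA_0$ for a finitely generated subalgebra $A_0\ni a$. Dividing by a prime disjoint from $k[a]-\{0\}$, we may assume that $A_0$ is a domain and $a$ is non-constant. A global section has the form $\sigma g$, and by Lemma \ref{Const} the image of $g$ in $H(L\otimes_kA_0)$ lies in $H(L)$. Evaluation at two $k$-points where $a$ takes different values contradicts Proposition \ref{Bad}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Compact}]
The complement of $N_\alpha$ is a union of constructible sets. So $N_\alpha$ is closed in the constructible topology, which is compact and Hausdorff. If all $N_\alpha$ were non-empty, their inverse limit would be a non-empty subset of $\varprojlim\Spec B_\alpha=\Spec B$.
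\end{proof}

\begin{proof}[Proof of Lemma \ref{Dilate}]
The pair $(1,u)$ is a point of $G$ with values in $B\times_{S^{-1}B}S^{-1}B[v]$. Degree by degree one sees that this ring is the filtered colimit of copies of $B[v]$ indexed by $s\in S$, the copy with index $s$ being mapped by $v\mapsto v/s$. As $G$ is finitely presented, the point comes from one of these copies.
\end{proof}

\begin{lem}\label{Divisor}
Let $G$ be a semi-simple group scheme over a local ring $B$. There is a monic non-constant $p\in B[t]$ with $p(0),p(1)\in B^\times$ such that $B[t]/(p)$ is \'etale over $B$ and splits $G$.
\end{lem}

\begin{proof}
By \cite[Exp.~XXIV, 4.1]{SGA3}, $G$ splits over a finite \'etale $B$-algebra $B'$ of some rank $m\geq1$. Let $l$ be the residue field of $B$. It suffices to find a generator $\xi$ of the $l$-algebra $B'\otimes_Bl$ such that $\xi$ and $\xi-1$ are units. Indeed, a lift of $\xi$ generates $B'$ by Nakayama's lemma, and we take for $p$ its characteristic polynomial.

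If $l$ is infinite, such a generator exists. If $l$ is finite, tensor $B'$ with a finite \'etale $B$-algebra whose closed fibre is the extension of $l$ of degree $N$. For sufficiently divisible $N$ the new closed fibre is a product of $m$ copies of that extension. For large $N$ there are $m$ distinct monic irreducible polynomials of degree $N$ over $l$, and a tuple of their roots is the required $\xi$.
\end{proof}

\end{document}
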